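\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\state}[2]{\medskip\noindent\textbf{#1} \textit{#2}\medskip}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{\textbf{On stochasticity in nearly-elastic billiards without noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle in a planar dispersing billiard loses a fraction of order $\ve$ of its velocity in each collision, and walls of finite height divide the table into nested wells. We prove that the slow motion of this deterministic system converges, as $\ve\downarrow0$, to a Markov process on a tree, with independent branchings and explicit probabilities. No noise is added. The number of wells, the heights of the walls and the coefficients of restitution are arbitrary. For most initial points it is enough to randomize the initial direction by an exponentially small amount. For generic coefficients even this is unnecessary: for most fixed initial points, the values of $\ve$ leading to a given well fill the predicted fraction of a short interval $(0,\ve_0)$.
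\end{abstract}

\section{Introduction}

Consider a particle of unit mass which moves freely in a bounded planar domain and loses a little energy whenever it hits a wall. If its velocity just before a collision at a point $q$ has tangential and normal components $v_t$ and $v_n$, then just after the collision the velocity is
\[
(1-\ve b(q))\,v_t-(1-\ve c(q))\,v_n ,\qquad b\ge0,\quad c>0,\quad 0<\ve\ll1. \tag{1.1}
\]
The case $b=0$ is the usual impact law for a frictionless wall. If $b=c$, the direction is that of mirror reflection and only the speed changes. Let the domain contain interior walls of finite height. The particle passes over such a wall while its energy exceeds the height, and is confined to one side of it afterwards. It thus descends through a nested family of wells and ends in one of the smallest.

The fast component of this motion is the billiard in the current well. The slow component consists of the energy and the number of the well. It lives on a tree $\Gamma$ and evolves on the time scale $1/\ve$. The branch taken at a vertex of $\Gamma$ depends very sensitively on $\ve$ and on the initial point, and one would like to regard it as random.

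For smooth systems with one degree of freedom, Arnold [2] defined the probability of such a capture by randomizing the initial point; see [3] and [14] for proofs. Freidlin and Hu [9] brought this point of view to nearly-elastic systems. They showed that a random initial point produces a limit for one degree of freedom and two wells, and that with three wells the limit need not exist. For many wells, and for billiards, they obtained a Markov limit by adding independent noise at every collision and letting $\ve$ tend to zero before the noise. In the billiard case the noise was chosen to preserve the Liouville measure, and they noted that other choices may give other limits.

This leaves open whether, with several degrees of freedom and several wells, the Markov process describes the deterministic system itself. The main difficulty is the independence of successive choices. For separatrix crossings it is singled out as an open question in [14, Section 2.4], and it underlies the probabilistic models of slow--fast systems with several ergodic components in [10] and [17]. The motion inside an edge is much better understood. It is governed by the averaging principle of Anosov [1], which was carried over to billiards in [6] and [20]. For a single dispersing table with inelastic collisions it was obtained by Grigo [11].

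We show that the answer is affirmative whenever the walls are dispersing. For every absolutely continuous distribution of the initial point, the slow motion converges to a Markov process on $\Gamma$ (Theorem 3.1). From a well $G_i$ it passes to a smaller well $G_j$ with probability
\[
p_j=\int_{\partial G_i\cap\partial G_j}(b+2c)\,dr\Big/\int_{\partial G_i}(b+2c)\,dr , \tag{1.2}
\]
independently of its earlier choices. For constant coefficients this is the share of the perimeter. No non-resonance or genericity condition is needed. For most initial points the same law appears if the position and the speed are fixed and only the direction is spread over an interval of length $e^{-\mathrm{const}/\ve}$.

One can also leave the initial point alone and measure the set of values of $\ve$ which lead to a given well. This definition of probability was suggested by Anosov (see [14]), and it was justified for one crossing with one fast phase in [15]. We prove that it gives the same law, for any number of branchings, at most initial points where an explicit series $V$ does not vanish (Theorem 6.1). For generic coefficients $V\ne0$ almost everywhere. For constant $c\neq b$ we prove this only on at least half of the phase space.

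Some chaos is necessary. In a smooth strictly convex table with $b=c=1$, the caustics of Lazutkin [12] confine an open set of orbits to arbitrarily short flights, and these orbits do not lose energy at the Liouville rate. Ergodicity alone is not enough either, since the fast motion in the three-well example of [9] is ergodic. Flat and focusing walls are not treated here, although our walls may be arbitrarily thin.

Averaging determines the energy up to $o(1)$, whereas a branch is chosen in a single collision, that is, on the energy scale $\ve$. We therefore stretch the energy by $1/\ve$ near a vertex and study weak limits of the distribution of the particle. An integration by parts shows that every limit is constant along unstable manifolds. This step is related to Hopf's argument and to the unstable divergence in [16]. We then use the folding of a beam at a grazing collision to show that such a limit does not depend on the fast variables. This step borrows the use of Lusin's theorem from the theory of Liv\v{s}ic [13].

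Section 2 describes the model and the motion inside the edges. Section 3 derives the main theorem from three lemmas, two of which are proved in Sections 4 and 5. Section 6 deals with a fixed initial point.

\section{A model problem with many wells}

A \textit{table} is a bounded connected open set in $\R^2$ whose boundary consists of finitely many disjoint Jordan curves, made of finitely many compact $C^\infty$ arcs. Each arc is convex towards the table, with curvature $\cK\ge k_0>0$. At each corner the interior angle lies in $(0,\pi)$.

The wells are tables $G_i$ indexed by a finite tree with root $o$. The children $G_j$ of $G_i$ are disjoint subdomains of $G_i$. Up to finitely many points, $\partial G_i$ is the disjoint union of the sets $\partial G_i\cap\partial G_j$, and each of these is a union of arcs of $G_j$. The rest of $G_i$ is occupied by walls. A typical wall is a thin convex lens with both tips on $\partial G_i$. The functions $b\ge0$ and $c>0$ are defined on the union of all the boundaries and are $C^\infty$ on each arc.

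We use $h=\ln|v|$ in place of the energy $e^{2h}/2$. Each $i$ which is not a leaf has a level $\bar h_i$, the height of its walls, and the levels strictly decrease away from the root. The particle starts on $\partial G_o$ with $h>\bar h_o$. It moves in $G_i$ as long as $h\ge\bar h_i$. After the first collision which makes $h<\bar h_i$, it moves in the child whose boundary contains the point of that collision.

Let $M_i$ be the collision space of $G_i$. Its points are $x=(r,\vp)$, where $r$ is the arc length and $\vp\in[-\pi/2,\pi/2]$ is the angle between the outgoing velocity and the normal. The elastic billiard map $T=T_i$ preserves $dm=\cos\vp\,dr\,d\vp$. Let $\tau(x)$ be the length of the free path. Denote by $(x_n,h_n)$ the state after $n$ collisions, and by $K_n$ the number of the current well. By (1.1),
\[
x_{n+1}=T_\ve x_n=N_\ve Tx_n,\qquad h_{n+1}=h_n-\ve\,\ell_\ve(x_{n+1}),
\]
where $N_\ve$ keeps $r$ and multiplies $\tan\vp$ by $(1-\ve b)/(1-\ve c)$. The function $\ell_\ve\ge0$ is smooth in $(\ve,x)$ up to the boundary, and
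\[
\ell_0=\ell:=b\sin^2\vp+c\cos^2\vp .
\]
The map $N_\ve$ is $O(\ve)$-close to the identity in $C^2$, and it changes $\cos\vp$ and $m$ by factors $1+O(\ve)$. The letter $C$ will denote positive constants independent of $\ve$.

We need three standard facts about the \textit{elastic} map on a table; see [18] and [7, Chapters 4--6]. For tables with corners see [4] and [5]; the expansion estimate assumed in those papers is proved in [8]. Put $\cC=\{dr\,d\vp\ge0\}$. An unstable (stable) curve is the increasing (decreasing) curve traced in $M$ by a divergent (convergent) beam.

\begin{itemize}
\item[(B1)] $T$ is ergodic with respect to $m$.
\item[(B2)] The partitions of $M\setminus(\partial M\cup T\partial M\cup\dots\cup T^J\partial M)$ into connected components increase, mod $0$, to the partition into unstable manifolds. These are open increasing $C^1$ curves on which all $T^{-j}$ are smooth. At almost every point the cones $DT^J\cC$ shrink to the tangent line of the unstable manifold. Stable manifolds are obtained by reversing time.
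\item[(B3)] Almost every point of an unstable curve, with respect to length, lies inside a stable manifold. Sliding along stable manifolds from one unstable curve to another preserves sets of zero length. The same holds with ``stable'' and ``unstable'' interchanged.
\end{itemize}

\state{Lemma 2.1}{There are $N$ and $C$ such that, for small $\ve$, any $N$ consecutive flights in one well have total length at least $1/C$, and the sum of $\ell_\ve$ over the corresponding collisions is at least $1/C$.}

\textit{Proof:} Two consecutive collisions at nearby points cannot lie on the same smooth piece of the boundary. So collisions joined by a very short path alternate between the two sides of a corner, say of angle $\gamma$. Consider the angle between the outgoing velocity and the side, oriented towards the corner. It lies in $(0,\pi)$ and increases by $\gamma+o(1)$ in each collision, where $o(1)$ is small with $\ve$ and the length of the path. The number of such collisions is therefore bounded, which proves the first claim.

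Now enlarge $N$ so that $N$ flights are longer than twice the diameter of $G_o$. If all their collisions had $\cos\vp$ below a small constant, the path would be almost straight and would leave $G_o$. Hence $\ell_\ve\ge1/C$ at one of the collisions. $\blacksquare$

\medskip
It follows that almost every orbit is defined for all times and reaches a leaf, which we denote by $J^\ve$. A decrease of $h$ by a fixed amount takes between $1/(C\ve)$ and $C/\ve$ collisions. Moreover, a state determines the speed before the last collision, and hence the preceding state. One step changes the measure $m\times dh$ by a factor $1+O(\ve)$. So for every $A$ there is $C$ such that
\[
\text{an initial density $\le1$ becomes a density $\le C$ after any $n\le A/\ve$ collisions.} \tag{2.1}
\]

The tree $\Gamma$ has one edge $I_i$ for each well, parametrized by the energy. Let $Y^\ve_t\in\Gamma$ be the pair (energy, well) at time $t/\ve$, interpolated linearly between collisions. Define a Markov process $Y_t$ on $\Gamma$ as follows. Inside $I_i$ the speed satisfies
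\[
\frac{d}{dt}\,\frac1{|v|}=\frac{1}{3\pi|G_i|}\int_{\partial G_i}(b+2c)\,dr , \tag{2.2}
\]
where $|G_i|$ is the area. At the lower end of $I_i$ the process passes at once to $I_j$ with probability (1.2). For a leaf $j$, let $Y^{(j)}_t$ be the trajectory which leads to $j$. Let $\pi_j$ be the product of the probabilities (1.2) along it.

The next lemma is the usual averaging principle (compare with [1], [11], [20]).

\state{Lemma 2.2}{For every absolutely continuous distribution of the initial state and every $t_*<\infty$, $\ \sup_{t\le t_*}\mathrm{dist}(Y^\ve_t,Y_t^{(J^\ve)})\to0$ in probability.}

\textit{Proof:} We may assume that the initial density is bounded and has compact support. By Lemma 2.1 at most $C/\ve$ collisions occur before time $t_*/\ve$. Let $A$ be $\ell$ or $\tau$, and let $\bar A_i$ be its mean over $M_i$. By (B1), the average of $A$ over a large fixed number of steps of $T_i$ is close to $\bar A_i$ in $L^1(m)$. The same is true for $T_\ve$ with small $\ve$, because $T_\ve^k\to T^k$ almost everywhere.

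Cut the orbit into blocks of this length. All but a bounded number of the blocks lie in a single well, and (2.1) applies to their first points. Thus
\[
\max_{n\le C/\ve}\ \ve\Big|\sum_{k<n}\big(A(x_k)-\bar A_{K_k}\big)\Big|\to0\quad\text{in probability.}
\]
In the variable $s=\ve n$ this gives $dh/ds=-\bar\ell_i$ in the limit. The rescaled time is $t=\ve\sum_{k<n}\tau(x_k)e^{-h_k}$, and summation by parts gives $dt/ds=\bar\tau_ie^{-h}$. Finally,
\[
\int_{M_i}\tau\,dm=2\pi|G_i|,\qquad \int_{-\pi/2}^{\pi/2}\ell\cos\vp\,d\vp=\tfrac23(b+2c), \tag{2.3}
\]
and (2.2) follows. $\blacksquare$

\section{Regularization by perturbation of the initial direction}

Write $z=(r_0,\vp_0,h_0)$ for the initial state and $dz=dm\,dh$. Fix $\eta>0$ and a compact set $\cZ\subset\mathrm{int}\,M_o\times[\bar h_o+\eta,\infty)$. We call a family of Borel functions $f=f^\ve(z)$ \textit{admissible} if $f$ vanishes outside $\cZ$, $|f|\le1$, and $f$ is Lipschitz in $\vp_0$ with constant $e^{a\eta/\ve}$. The constant $a>0$ depends only on the tables and on $b$, $c$; it is chosen in Section 4. No regularity in $r_0$ or $h_0$ is required.

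Fix a well $i$ which is not a leaf, and write $M=M_i$, $T=T_i$. Erase the level $\bar h_i$, so that a particle which has entered $G_i$ stays there. This does not affect the orbit up to and including the collision at which it crosses that level. Put $u_n=(h_n-\bar h_i)/\ve$, and define a function $\rho^\ve$ on $M\times\R$ by
\[
\int g\,\rho^\ve\,dm\,du=\sum_{n\ge0}\int f\,\one_{\{K_n=i\}}\,g(x_n,u_n)\,dz . \tag{3.1}
\]
For a bounded function $\rho$ on $M\times\R$ we write $\rho_x=\rho(x,\cdot)\in L^\infty(\R)$.

\state{Lemma 3.1}{We have $|\rho^\ve|\le C$ for $|u|\le1/\ve$. If $\rho^\ve\to\rho$ weakly${}^*$ on bounded sets along a sequence $\ve\downarrow0$, then
\[
\rho_{Tx}=\rho_x\big(\cdot+\ell(Tx)\big)\quad\text{for almost every }x. \tag{3.2}
\]
Along the same sequence, for each child $j$ of $i$,
\[
\int f\,\one_{\{\text{the particle enters }G_j\}}\,dz\ \to\ \int_{M\cap M_j}\int_{-\ell(x)}^0\rho(x,u)\,du\,dm. \tag{3.3}
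\]}

\state{Lemma 3.2}{If $f$ is admissible, then for almost every unstable manifold $W$ and almost all $y,y'\in W$ with respect to length,
\[
\rho_{y'}=\rho_y\Big(\cdot+\sum_{k\ge0}\big[\ell(T^{-k}y')-\ell(T^{-k}y)\big]\Big). \tag{3.4}
\]}

\state{Lemma 3.3}{A bounded function satisfying (3.2) and (3.4) has the form $\rho(x,u)=R(u)$, and every value of $\ell$ is a period of $R$.}

These lemmas give our main result.

\state{Theorem 3.1}{(i) Let the initial state have any absolutely continuous distribution on $M_o\times(\bar h_o,\infty)$. Then $P\{J^\ve=j\}\to\pi_j$ for every leaf $j$, and $Y^\ve$ converges weakly to $Y$ in $C([0,t_*],\Gamma)$ for every $t_*<\infty$.}

\noindent\textit{(ii) Let $\eta>0$, and let $\delta=\delta(\ve)\to0$ satisfy $\delta\ge e^{-a\eta/\ve}$. Then
\[
\frac1{2\delta}\,\mathrm{mes}\big\{\theta\in(-\delta,\delta):\ J^\ve(r_0,\vp_0+\theta,h_0)=j\big\}\ \to\ \pi_j
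\]
in measure, as a function of $z$, on every bounded subset of $\{h_0\ge\bar h_o+\eta\}$.}

\medskip
\textit{Proof:} Let $f$ be admissible and let $\rho$ be a limit point of $\rho^\ve$. By Lemma 3.3, the right side of (3.3) equals $\bar R\int_{M\cap M_j}\ell\,dm$, where $\bar R$ is the mean value of $R$. Almost every particle which enters $G_i$ enters exactly one child. In view of (2.3),
\[
\int f\,\big(\one_{\{\text{enters }G_j\}}-p_j\one_{\{\text{enters }G_i\}}\big)\,dz\to0 .
\]
This holds for every limit point, and so for the whole family. Induction along the tree gives
\[
\int f\,\big(\one_{\{J^\ve=j\}}-\pi_j\big)\,dz\to0\quad\text{for every admissible $f$ and every leaf $j$.} \tag{3.5}
\]
A fixed smooth function with compact support is a multiple of an admissible one, and such functions are dense in $L^1$. Hence $J^\ve$ has the limit law $\pi$ and is asymptotically independent of $z$. Together with Lemma 2.2 this proves (i).

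For (ii), let $A_\delta$ denote averaging in $\vp_0$ over $(\vp_0-\delta,\vp_0+\delta)$. Let $s$ be the sign of $A_\delta(\one_{\{J^\ve=j\}}-\pi_j)$ on a compact subset $\cZ'$ of $\mathrm{int}\,M_o\times[\bar h_o+\eta,\infty)$, and zero elsewhere. For small $\ve$ the function $f=A_\delta(s\cos\vp_0)/(C\cos\vp_0)$ is admissible, with $\cZ$ slightly larger than $\cZ'$. Since $A_\delta$ is symmetric with respect to $d\vp_0$, (3.5) says that $A_\delta(\one_{\{J^\ve=j\}}-\pi_j)\to0$ in $L^1(\cZ')$. $\blacksquare$

\medskip
\textbf{Remark:} By (2.3), $p_j=\int_{M\cap M_j}\ell\,dm\big/\int_M\ell\,dm$. This is the formula obtained with noise in [9, Lemma 5.7].

\medskip
We turn to the lemmas.

\medskip
\textit{Proof of Lemma 3.1:} States with $|u_n|\le1/\ve$ occur only for $n\le C/\ve$. By (2.1) and $dh=\ve\,du$, each such $n$ contributes at most $C\ve$ to $|\rho^\ve|$.

Put $F_\ve(x,u)=(T_\ve x,u-\ell_\ve(T_\ve x))$, and let $g$ be continuous with compact support. The particle enters $G_i$, or starts there, with $u\ge1/(C\ve)$. So for small $\ve$ the right side of (3.1) is the same for $g$ and for $g\circ F_\ve$. Since $g\circ F_\ve\to g\circ F_0$ in $L^1$ and $F_0$ preserves $m\times du$, we get (3.2).

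The particle enters $G_j$ exactly when, for some $n$, we have $K_n=i$, $x_n\in M\cap M_j$ and $-\ell_\ve(x_n)\le u_n<0$. There is at most one such $n$. This gives (3.3). $\blacksquare$

\section{Invariance along unstable manifolds}

This section contains the proof of Lemma 3.2.

\step{Step 1. Expansion.} For a tangent vector $\xi$ put $|\xi|=|dr|+|d\vp|$ and $\|\xi\|=\cos\vp\,|dr|$. If $Tx=(r_1,\vp_1)$, then [7, Section 2.11]
\[
DT=-\frac1{\cos\vp_1}\begin{pmatrix}\tau\cK+\cos\vp&\tau\\ \cK_1(\tau\cK+\cos\vp)+\cK\cos\vp_1&\ \tau\cK_1+\cos\vp_1\end{pmatrix}.
\]
Also $|D^2T_\ve|\le C/\cos^3\vp_1$, by implicit differentiation of the equation for $r_1$. In $-DT$ the second row is at least $k_0$ times the first. So for small $\ve$ the matrix $-DT_\ve$ has nonnegative entries, and its second row is at least $3k_0/4$ times the first. For $\xi\in\cC$ the vector $DT_\ve\xi$ therefore has slope $d\vp/dr\ge3k_0/4$, and
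\[
\|DT_\ve\xi\|\ge(1-C\ve)(1+k_0\tau)\|\xi\|,\qquad \|DT_\ve\xi\|\ge\tau|\xi|/C. \tag{4.1}
\]
By Lemma 2.1 there is $\lambda>0$ such that any $n$ steps expand $\|\cdot\|$ on $\cC$ at least $e^{\lambda n}/C$ times. This remains true when the well changes. Let $A$ be a product of derivatives along an orbit, and let $\xi$ have slope at least $k_0/2$. Both components of $\xi$ are then at least $\|\xi\|/C$ in absolute value, and the entries of $A$ have one sign. Hence
\[
|A\xi'|\le C\,|\xi'|\,|A\xi|/\|\xi\|\quad\text{for every vector }\xi'. \tag{4.2}
\]

In each well, the singular set $\partial M\cup T^{-1}\partial M$ is a finite union of monotone curves. Let $d$ be a regularized distance to it, that is, a function which is smooth off this set, has bounded gradient, and is comparable with the distance. Then $m\{d<s\}\le Cs$ and $\cos\vp\ge d/C$. Since the corner angles are not zero, also $\tau\ge d/C$. We write $d_k=d(x_k)$.

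\step{Step 2. Cut-offs.} Fix $r_0$ and $h_0$, and put
\[
\xi_k=\frac{\partial x_k}{\partial\vp_0},\qquad \sigma_n=\frac{\partial(r_n+\vp_n)}{\partial\vp_0},\qquad \mathcal D=\frac1{\sigma_n}\frac{\partial}{\partial\vp_0},\qquad \Theta_n=\frac1{\sigma_n^2}\frac{\partial\sigma_n}{\partial\vp_0}.
\]
All $\xi_k$ lie in $\cC$, so $|\sigma_n|=|\xi_n|$. The chain rule gives
\[
\begin{aligned}
\Theta_n&=\sum_{j=1}^n(dr+d\vp)\Big(DT_\ve^{\,j-1}\,D^2T_\ve[\mathcal Dx_{n-j},\mathcal Dx_{n-j}]\Big),\\
\mathcal Du_n&=-\sum_{j=0}^{n-1}d\ell_\ve(\mathcal Dx_{n-j}),
\end{aligned} \tag{4.3}
\]
with all derivatives taken along the orbit.

Fix $L\ge1$, a function $g\in C_c^\infty(\mathrm{int}\,M\times\R)$, and a smooth $\beta:[0,\infty)\to[0,1]$ which equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. Put
\[
\chi_n=\prod_{j=1}^n\beta\big(Le^{\lambda j/10}d_{n-j}\big),\qquad \tilde\chi_n=\prod_{k=0}^n\prod_{i'}\beta\big(\ve^{-3}|h_k-\bar h_{i'}|\big),
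\]
where $i'$ runs over the strict ancestors of $i$. Put
\[
\Psi_n=\one_{\{K_n=i\}}\,\chi_n\,\tilde\chi_n\,g(x_n,u_n).
\]
The cut-offs keep the first $n$ steps away from the singularities and from the levels at which the well changes. So $\Psi_n/\sigma_n$, extended by zero, is smooth in $\vp_0$. In the rest of this section constants may depend on $L$ and $g$.

By (4.1), for $j\ge1$,
\[
|\mathcal Dx_{n-j}|\le\frac{C\,\|\xi_{n-j+1}\|}{d_{n-j}\,|\sigma_n|}\le C\,d_{n-j}^{-1}\,e^{-\lambda j}.
\]
Apply (4.2) with $\xi=\xi_{n-j+1}$. It shows that the $j$-th term of $\Theta_n$ is at most $C\,d_{n-j+1}^{-3}d_{n-j}^{-2}e^{-\lambda j}$. For $j=1$ one should read here $\cos\vp_n$ in place of $d_n$, and it is bounded below on the support of $g$. On the support of $\Psi_n$ we have $d_{n-j}^{-1}\le2Le^{\lambda j/10}$. We conclude that, on this support,
\[
\text{$|\mathcal Dx_{n-j}|$ and the $j$-th terms of $\Theta_n$, $\mathcal Du_n$, $\mathcal D\chi_n$ are at most $Ce^{-\lambda j/2}$.} \tag{4.4}
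\]
In particular $1/|\sigma_n|=|\mathcal Dx_0|\le Ce^{-\lambda n/2}$. The factors of $\tilde\chi_n$ differ from $1$ only when $n-k\ge1/(C\ve)$. So by (4.4), $\mathcal D\tilde\chi_n$ is exponentially small in $1/\ve$ on this support.

\step{Step 3. Integration by parts.} The integral over $\vp_0$ of the derivative of $f\cos\vp_0\,\Psi_n/\sigma_n$ is zero. Therefore
\[
\sum_n\int f\,(\mathcal D\Psi_n-\Theta_n\Psi_n)\,dz=-\sum_n\int\Big(\frac{\partial f}{\partial\vp_0}-f\tan\vp_0\Big)\frac{\Psi_n}{\sigma_n}\,dz. \tag{4.5}
\]
Only terms with $n\ge\eta/(2\ve\max\ell)$ are present. With $a=\lambda/(5\max\ell)$, the right side tends to zero for every admissible $f$.

To treat the left side, let $\mu^\ve$ be the product of $dz$ and the counting measure, restricted to the pairs $(z,n)$ with $z\in\cZ$, $K_n=i$ and $(x_n,u_n)\in\mathrm{supp}\,g$. By Lemma 2.1, each $z$ belongs to a bounded number of such pairs. As in Lemma 3.1, the image of $\mu^\ve$ under $(x_n,u_n)$ has bounded density.

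For $j\le1/(C\ve)$ the last $j$ steps take place in $G_i$. Then $x_{n-j}=T_\ve^{-j}x_n$, and this map has bounded Jacobian. Hence $\mu^\ve\{d_{n-j}<s\}\le Cs$ for these $j$. For the earlier steps we use (2.1). It shows that the set where some $d_k$ is exponentially small in $1/\ve$, or where $\tilde\chi_n\ne1$, has measure $o(1)$. Consequently, for every $J$, the function $\tilde\chi_n$ and all factors of $\chi_n$ with $j>J$ are equal to $1$ outside a set of $\mu^\ve$-measure $Ce^{-\lambda J/10}+o(1)$.

Let $e(x)$ be the tangent vector to the unstable manifold with $dr+d\vp=1$. For every fixed $J$, the vector $\mathcal Dx_n$ lies in $DT_\ve^J\cC$. At almost every $x_n$ this cone converges to $DT^J\cC$ as $\ve\downarrow0$. By (B2), for each fixed $j$,
\[
x_{n-j}-T^{-j}x_n\to0,\qquad \mathcal Dx_{n-j}-DT^{-j}e(x_n)\to0\qquad\text{in $\mu^\ve$-measure.}
\]
Define $\chi(x)$, $\Theta(x)$ and $\zeta(x)$ by the formulas for $\chi_n$, $\Theta_n$ and $\mathcal Du_n$, with $\ve=0$, $n=\infty$, and with $T^{-j}x$, $DT^{-j}e(x)$ in place of $x_{n-j}$, $\mathcal Dx_{n-j}$. From now on let $\mathcal D$ be the derivative along the vector $(e,\zeta)$ on $M\times\R$.

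By (4.4) the integrand on the left of (4.5) is bounded and its series converge uniformly. So we may replace it by $f\,[\mathcal D(\chi g)-\Theta\chi g](x_n,u_n)$, with a total error $o(1)$. By (3.1) we obtain in the limit
\[
\int\rho\,\big[\mathcal D(\chi g)-\Theta\chi g\big]\,dm\,du=0. \tag{4.6}
\]

Identity (4.6) also holds with $\rho$ replaced by $1$. To see this, take $\ve=0$, $f=1$, $u_n=u_0-\sum_{k=1}^n\ell(x_k)$ and the invariant initial measure $m\times du$. Integrate by parts as in (4.5) for a single $n$, and let $n\to\infty$. The right side tends to zero because $|\tan\vp_0|\le C/d_0\le Ce^{\lambda n/10}$.

\step{Step 4. Restriction to one manifold.} The function $\chi g$ vanishes outside a compact set which is disjoint from $\partial M\cup\dots\cup T^J\partial M$. So in (4.6) we may multiply $g$ by the indicator of any component of the complement of this union. By (B2), identity (4.6) then holds on almost every unstable manifold $W$, with $m$ replaced by the conditional measure $m_W$. This is true simultaneously for all integers $L$ and for a countable $C^1$-dense family of functions $g$, both for $\rho$ and for $1$.

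By the Borel--Cantelli lemma, almost every $x$ satisfies $d(T^{-j}x)\ge e^{-\lambda j/20}$ for large $j$. Take a compact subarc of its unstable manifold containing $x$. By (4.1), the tangent vectors of its $j$-th preimage are $O(e^{-\lambda j/2})$ as long as $d\ge d(T^{-j}x)/2$. For large $j$ the preimage is thus too short to leave this region. It follows that on every compact subarc $\chi=1$ for large $L$, and the series for $\Theta$ and $\zeta$ converge uniformly. We call such manifolds \textit{typical}.

Hence both $\nu=m_W\times du$ and $\nu=\rho\,m_W\times du$ satisfy
\[
\int(\mathcal Dg-\Theta g)\,d\nu=0\quad\text{for all } g\in C^1_c(W\times\R).
\]
In the coordinates $s=r+\vp$ and $u'=u-\int\zeta\,ds$ we have $\mathcal D=\partial/\partial s$. So every solution has the form $\nu=\exp(-\int\Theta\,ds)\,ds\times\nu'(du')$. Therefore $m_W$ is equivalent to length, and on $W\times\R$ the function $\rho$ depends only on $u'$. This is (3.4). $\blacksquare$

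\section{Grazing collisions}

This section contains the proof of Lemma 3.3. Only the elastic map is involved.

\step{Step 1. The group of periods.} We regard $x\mapsto\rho_x$ as a measurable map into a ball of $L^\infty(\R)$ with the weak${}^*$ topology. This ball is a compact metrizable space on which translations act jointly continuously. The periods of $\rho_x$ form a closed subgroup of $\R$. By (3.2) and (B1) it is almost everywhere equal to one group $\Lambda$.

It is enough to prove that all values of $\ell$ lie in $\Lambda$. Indeed, (3.2) then gives $\rho_{Tx}=\rho_x$, and (B1) finishes the proof. So we assume $\Lambda\ne\R$, which means that $\Lambda$ is discrete. We shall show that on each arc $b$ and $c$ are equal to one constant belonging to $\Lambda$.

By Lusin's theorem there is a compact set $Q\subset M$ with $m(Q)>m(M)/2$ on which $\rho_x$ is continuous and has the group of periods $\Lambda$. Call a point \textit{good} if (3.2) holds along its orbit and its forward orbit visits $Q$ with frequency greater than $1/2$. Almost all points are good. Suppose that $y_1$, $y_2$ are good and that
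\[
\mathrm{dist}(T^ny_1,T^ny_2)\to0,\qquad \rho_{T^ny_2}=\rho_{T^ny_1}(\cdot+s_n),\qquad s_n\to s. \tag{5.1}
\]
Then $s\in\Lambda$. For along a subsequence both orbits lie in $Q$ and converge to one point $y\in Q$, and in the limit $\rho_y=\rho_y(\cdot+s)$.

\step{Step 2. Orbits near a tangent line.} Fix an arc. For all but countably many of its points, the tangent line continues in both directions to transversal collisions away from the corners, and touches nothing else on the way. Orient such a line. Describe nearby lines by their direction $\psi$ and their signed distance $w$ from the parallel tangent line. Lines with $w>0$ miss the arc. A line with $w<0$ hits it at a small angle $\alpha>0$, and we choose the sign of $\psi$ so that the reflected line is $(w',\psi+2\alpha)$. Then
\[
w=-\frac{\alpha^2}{2\cK}(1+o(1)),\qquad w'=-\frac{\alpha^2}{2\cK}(1+o(1)). \tag{5.2}
\]
Let $y^-(w,\psi)$ and $y^+(w,\psi)$ in $M$ be the collisions at the beginning and at the end of the line, the arc being ignored. Both maps are local diffeomorphisms.

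The curve $y^-(0,\cdot)$ is stable and the curve $y^+(0,\cdot)$ is unstable. By (B3), for almost every $\theta$ there is an unstable manifold through $y^-(0,\theta)$ and a stable manifold through $y^+(0,\theta)$. Near $w=0$ they are graphs $\psi=U_\theta(w)$ and $\psi=S_\theta(w)$, with $U_\theta(0)=S_\theta(0)=\theta$. The first beam diverges and the second converges, so $U_\theta'(0)>0>S_\theta'(0)$.

Apply (B3) to the stable curves $y^-(w,\cdot)$ and use Fubini's theorem. A set of values of $\theta$ then has positive length if and only if the union of the corresponding $U_\theta$ has positive measure. The same holds for $S_\theta$. So for almost every $\theta$ both manifolds are typical, (3.4) holds on $U_\theta$, and almost every point of $U_\theta$ is good.

Write $y^-_w=y^-(w,U_\theta(w))$ and $y^+_w=y^+(w,S_\theta(w))$. The functions
\[
A_\theta(w)=\sum_{k\ge0}\big[\ell(T^{-k}y^-_w)-\ell(T^{-k}y^-_0)\big],\qquad
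B_\theta(w)=\sum_{k\ge0}\big[\ell(T^{k}y^+_w)-\ell(T^{k}y^+_0)\big]
\]
are $C^1$ and vanish at $0$. By (3.4) there is $R_\theta\in L^\infty(\R)$ such that
\[
\rho_{y^-_w}=R_\theta\big(\cdot+A_\theta(w)\big)\quad\text{for almost every }w. \tag{5.3}
\]
By Lusin's theorem, almost every $\theta_0$ is a density point of a compact set $\mathcal A\ni\theta_0$ on which $U_\theta,S_\theta,A_\theta,B_\theta$ depend continuously on $\theta$, as elements of some $C^1[-w_0,w_0]$. Fix such a $\theta_0$. Let $b_0$ and $c_0$ be the values of $b$ and $c$ at its point of tangency. Put
\[
E=A_{\theta_0}'(0)+B_{\theta_0}'(0),\qquad \kappa=U_{\theta_0}'(0)-S_{\theta_0}'(0)>0 .
\]

Let $\theta<\theta'$ be points of $\mathcal A$ tending to $\theta_0$. The beam $U_\theta$ folds at the arc, and as a result there are \textit{two} orbits which arrive along $U_\theta$ and leave along $S_{\theta'}$. One misses the arc. It is found from $U_\theta(w)=S_{\theta'}(w)$, so that $w=w'=(\theta'-\theta)(1+o(1))/\kappa$. The other hits the arc. It is found from $U_\theta(w)+2\alpha=S_{\theta'}(w')$, so that $\alpha=(\theta'-\theta)(1+o(1))/2$ by (5.2).

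For either orbit let $I$ be $A_\theta(w)+B_{\theta'}(w')$, plus the value of $\ell$ at the collision with the arc if there is one. This value is $b+(c-b)\sin^2\alpha$. Thus
\[
\begin{aligned}
I_{\rm miss}(\theta,\theta')&=\big(E/\kappa+o(1)\big)(\theta'-\theta),\\
I_{\rm hit}(\theta,\theta')&=b(r)+\tfrac14\big(c_0-b_0-E/(2\cK)+o(1)\big)(\theta'-\theta)^2,
\end{aligned} \tag{5.4}
\]
where $r$ is the point of the collision.

Given $\theta$, for almost every $\theta'$ both orbits start at good points satisfying (5.3). This follows from (B3), applied to $y^+(0,\cdot)$ and to the images of the two halves of $U_\theta$. We consider only such pairs. By (3.2) and (5.3), $n$ steps after the orbit reaches $S_{\theta'}$ the function $\rho$ equals $R_\theta(\cdot+I_n+C_n)$. Here $I_n\to I$, and $C_n=\sum_{k=0}^n\ell(T^ky^+(0,\theta'))$ depends only on $\theta'$. Therefore (5.1) yields
\[
I_{\rm hit}(\theta,\theta')-I_{\rm miss}(\theta,\theta')\in\Lambda. \tag{5.5}
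\]
In the same way, if $R_{\theta_2}=R_{\theta_1}(\cdot+s)$, then
\[
s+I_{\rm hit}(\theta_2,\theta')-I_{\rm hit}(\theta_1,\theta')\in\Lambda. \tag{5.6}
\]

\step{Step 3. Comparison of three orders.} Letting $\theta,\theta'\to\theta_0$ in (5.5), we get $b_0\in\Lambda$. This is true at almost every point of the arc. Since $b$ is continuous and $\Lambda$ is discrete, $b\equiv b_0$ on the arc.

Now $I_{\rm hit}-I_{\rm miss}-b_0$ lies in $\Lambda$ and tends to zero, so it vanishes for $\theta,\theta'$ close to $\theta_0$. The terms of first order in (5.4) give $E=0$.

For the second order we need two different incoming beams. Any two sets of values of $\theta$ with positive length contain points $\theta_1$ and $\theta_2$, respectively, such that $R_{\theta_2}$ is a translate of $R_{\theta_1}$. Indeed, the two unions of unstable manifolds have positive measure, so by (B1) almost every orbit visits both, and we can use (3.2) and (5.3). Since $\theta_0$ is a density point of $\mathcal A$, for $t\downarrow0$ we can choose in this way
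\[
\theta_1=\theta_0+o(t),\qquad \theta_2=\theta_0+t+o(t),
\]
and then $\theta_1'=\theta_0+2t+o(t)$ and $\theta_2'=\theta_0+3t+o(t)$, all in $\mathcal A$. Subtract the relations (5.6) for $\theta_1'$ and for $\theta_2'$. By (5.4), the group $\Lambda$ contains
\[
I_{\rm hit}(\theta_1,\theta_1')-I_{\rm hit}(\theta_1,\theta_2')-I_{\rm hit}(\theta_2,\theta_1')+I_{\rm hit}(\theta_2,\theta_2')=-\tfrac12(c_0-b_0)\,t^2+o(t^2).
\]
For small $t$ this number must be zero. Hence $c_0=b_0$, and by continuity $c\equiv b_0$ on the arc. So $\ell\equiv b_0\in\Lambda$ over this arc, as required. $\blacksquare$

\section{The case of a fixed initial point}

We now keep the initial state fixed and vary $\ve$. Let $x\in M_o$ have the elastic orbit $T^kx=(r_k,\vp_k)$, and let $e^s\ne0$ be tangent to its stable manifold. Put
\[
V(x)=\sum_{k\ge1}\big(c(r_k)-b(r_k)\big)\sin\vp_k\,\cos^2\vp_k\ dr(DT^ke^s).
\]
The series converges, since $\|DT^ke^s\|$ decays exponentially by (4.1) with time reversed. The condition $V\ne0$ says that a change of $\ve$ pushes the orbit in the unstable direction. It is an analogue of the transversality condition for one-dimensional maps in [19].

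In this section $\xi_k=\partial x_k/\partial\ve$. Then $\xi_0=0$ and
\[
\xi_{k+1}=DT_\ve\,\xi_k+X_{k+1}, \tag{6.1}
\]
where $X_{k+1}$ is a bounded vector with $dr=0$. At $\ve=0$ it is $(c-b)\sin\vp\cos\vp\ \partial/\partial\vp$.

\state{Lemma 6.1}{For almost every $x$ with $V(x)\neq0$ and every $A$, there is $n_0$ such that, at $\ve=0$, the vector $\xi_{n_0}$ has slope greater than $k_0/2$ and $\|\xi_{n_0}\|>A$.}

\state{Lemma 6.2}{If $c\ne b$ everywhere on $\partial G_o$, then $m\{V\ne0\}\ge m(M_o)/2$. For any given $b$, we have $V\ne0$ almost everywhere for all $c$ in a dense $G_\delta$ subset of the positive functions which are $C^\infty$ on each arc of $\partial G_o$.}

\state{Theorem 6.1}{For every leaf $j$, as $\ve_0\downarrow0$,
\[
\frac1{\ve_0}\,\mathrm{mes}\big\{\ve\in(0,\ve_0):\ J^\ve(z)=j\big\}\ \to\ \pi_j
\]
in measure, as a function of $z=(x_0,h_0)$, on every bounded subset of $\{V(x_0)\ne0,\ h_0>\bar h_o\}$. For generic $c$ this set has full measure among the initial states.}

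\textit{Proof of Lemma 6.1:} The form $\Omega=\cos\vp\,dr\wedge d\vp$ is invariant under $T$. So (6.1) gives, at $\ve=0$,
\[
\Omega(DT^ne^s,\xi_n)=\sum_{k=1}^n\Omega(DT^ke^s,X_k)\to V(x),
\]
and for the unstable vector $e=e(x)$,
\[
|\Omega(DT^ne,\xi_n)|\le C\sum_{k=1}^n\|DT^ke\|\le C\|DT^ne\|.
\]
Let $n$ run through the returns of the orbit to a compact subset of $\mathrm{int}\,M_o$ on which the stable and unstable directions are continuous. Along these times $DT^ne^s\to0$. Hence the unstable component of $\xi_n$ tends to infinity, while its stable component stays bounded. The unstable direction has finite slope at least $k_0$, and the lemma follows. $\blacksquare$

\medskip
\textit{Proof of Lemma 6.2:} If $V(x)=V(Tx)=0$, the first term of the series vanishes. When $c\ne b$ this forces $\vp_1=0$. So the set $\{V=0\}$ is disjoint, mod $0$, from its preimage, which proves the first claim.

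For almost every $x$ we have $\vp_1\ne0$ and $r_k\ne r_1$ for all $k>1$, because for fixed $r_1$ the coordinate $r_k$ is piecewise strictly monotone in $\vp_1$. For such $x$, the number $V(x)$ is the integral of $c-b$ against a finite signed measure with a nonzero atom at $r_1$. In particular it depends continuously on $c$. So the set $\mathcal O_N$ of those $c$ for which $m\{V=0\}<1/N$ is open.

By separability there are smooth functions $g_1,\dots,g_l$ such that, outside a set of measure less than $1/N$, the above signed measure does not annihilate all of them. By Fubini's theorem, $c+\sum s_kg_k\in\mathcal O_N$ for almost all small $(s_1,\dots,s_l)$. Thus every $\mathcal O_N$ is dense, and Baire's theorem applies. $\blacksquare$

\medskip
\textit{Proof of Theorem 6.1:} Fix a large $A$. The conditions in Lemma 6.1 are open in $(x,\ve)$. So it suffices to consider a compact set $\cZ\subset\{h_0>\bar h_o\}$ on which, for one $n_0$ and all small $\ve$, the first $n_0$ steps are regular and these conditions hold. Let
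\[
f=s(z)\,\omega(\ve/\ve_0),
\]
where $\omega\in C_c^\infty(0,1)$ takes values in $[0,1]$, and $s$ is any Borel function on $\cZ$ with $|s|\le1$, possibly depending on $\ve_0$. In Sections 3 and 4 replace $dz$ by $dz\,d\ve/\ve_0$. Lemma 3.1 remains true, since it is only averaged over $\ve$, and Lemma 3.3 is unaffected. We check that the proof of Lemma 3.2 works with $\partial/\partial\ve$ in place of $\partial/\partial\vp_0$.

The term $X_{k+1}$ in (6.1) does not change $\|\xi_{k+1}\|$, and it changes the slope by at most $C/\|\xi_{k+1}\|$. If $A$ is large, induction shows that for all $k\ge n_0$ the slope of $\xi_k$ is at least $k_0/2$, and that (4.1) holds with $\xi_k$, $\xi_{k+1}$ in place of $\xi$, $DT_\ve\xi$. In particular $\|\xi_k\|\ge e^{\lambda(k-n_0)}A/C$.

Let $A_{k,n}$ be the product of the derivatives from time $k$ to time $n$. By (6.1) and (4.2),
\[
|A_{k,n}\xi_k|=|A_{k+1,n}(\xi_{k+1}-X_{k+1})|\le\big(1+C/\|\xi_{k+1}\|\big)\,|A_{k+1,n}\xi_{k+1}|.
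\]
The product of these factors converges, so $|A_{k,n}\xi_k|\le C|\sigma_n|$ for $k\ge n_0$. Therefore the terms of (4.3) with $n-j\ge n_0$ satisfy (4.4) as before.

All other terms come from the first $n_0$ steps, or from the explicit dependence on $\ve$ of $T_\ve$, $h_k$, $u_n$, $\tilde\chi_n$ and $f$. By (4.1) and (4.2), their total contribution to the integrands in (4.5) is at most $C\ve^{-C}e^{\lambda n/2}/|\sigma_n|$. This is exponentially small in $1/\ve$. For fixed $j$, the vectors $X_{n-j}/\sigma_n$ are also exponentially small, so $\mathcal Dx_{n-j}$ has the same limit as in Section 4. Thus (4.6) holds, and with it Lemma 3.2.

As in (3.5), we conclude that
\[
\int_\cZ s(z)\int_0^{\ve_0}\omega(\ve/\ve_0)\,\big(\one_{\{J^\ve(z)=j\}}-\pi_j\big)\,\frac{d\ve}{\ve_0}\,dz\to0 .
\]
Take for $s$ the sign of the inner integral, and then let $\omega$ increase to $1$. This gives the stated convergence in $L^1(\cZ)$. The last assertion of the theorem is contained in Lemma 6.2. $\blacksquare$

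\section*{References}

\noindent[1] D.V.Anosov, Averaging in systems of ordinary differential equations with rapidly oscillating solutions, \textit{Izv. Akad. Nauk SSSR Ser. Mat.}, \textbf{24}, 721--742, 1960.

\noindent[2] V.I.Arnold, Small denominators and problems of stability of motion in classical and celestial mechanics, \textit{Russian Math. Surveys}, \textbf{18}:6, 85--191, 1963.

\noindent[3] M.Brin, M.Freidlin, On stochastic behavior of perturbed Hamiltonian systems, \textit{Ergodic Theory Dynam. Systems}, \textbf{20}, 55--76, 2000.

\noindent[4] L.A.Bunimovich, Ya.G.Sinai, N.I.Chernov, Markov partitions for two-dimensional hyperbolic billiards, \textit{Russian Math. Surveys}, \textbf{45}:3, 105--152, 1990.

\noindent[5] N.Chernov, Decay of correlations and dispersing billiards, \textit{J. Stat. Phys.}, \textbf{94}, 513--556, 1999.

\noindent[6] N.Chernov, D.Dolgopyat, Brownian Brownian motion I, \textit{Mem. Amer. Math. Soc.}, \textbf{198}, 2009.

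\noindent[7] N.Chernov, R.Markarian, \textit{Chaotic Billiards}, American Mathematical Society, 2006.

\noindent[8] J.De Simoi, I.P.T\'oth, An expansion estimate for dispersing planar billiards with corner points, \textit{Ann. Henri Poincar\'e}, \textbf{15}, 2014; arXiv:1212.6897.

\noindent[9] M.Freidlin, W.Hu, On stochasticity in nearly-elastic systems, \textit{Stochastics and Dynamics}, \textbf{12}, 2012; arXiv:1203.5468.

\noindent[10] V.Gelfreich, V.Rom-Kedar, D.Turaev, Oscillating mushrooms: adiabatic theory for a non-ergodic system, arXiv:1305.2624.

\noindent[11] A.Grigo, A rigorous derivation of Haff's law for a periodic two-disk fluid, arXiv:1806.06320.

\noindent[12] V.F.Lazutkin, The existence of caustics for a billiard problem in a convex domain, \textit{Math. USSR Izv.}, \textbf{7}, 185--214, 1973.

\noindent[13] A.N.Liv\v{s}ic, Cohomology of dynamical systems, \textit{Math. USSR Izv.}, \textbf{6}, 1278--1301, 1972.

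\noindent[14] A.Neishtadt, Averaging method for systems with separatrix crossing, \textit{Nonlinearity}, \textbf{30}, 2017; arXiv:1705.04347.

\noindent[15] A.Neishtadt, A.Okunev, On the phase change for perturbations of Hamiltonian systems with separatrix crossing, arXiv:2003.05828.

\noindent[16] D.Ruelle, Differentiation of SRB states, \textit{Comm. Math. Phys.}, \textbf{187}, 227--241, 1997.

\noindent[17] K.Shah, D.Turaev, V.Gelfreich, V.Rom-Kedar, Equilibration of energy in slow-fast systems, arXiv:1704.04954.

\noindent[18] Ya.G.Sinai, Dynamical systems with elastic reflections, \textit{Russian Math. Surveys}, \textbf{25}:2, 137--189, 1970.

\noindent[19] M.Tsujii, Positive Lyapunov exponents in families of one dimensional dynamical systems, \textit{Invent. Math.}, \textbf{111}, 113--137, 1993.

\noindent[20] P.Wright, Rigorous results for the periodic oscillation of an adiabatic piston, arXiv:0704.0698.

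\end{document}
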